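# Gaussian distribution of decay rates in damped quantum cat maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decay rates of a damped quantum chaotic map of dimension $N$ are known to cluster, with a width at most of order $(\ln N)^{-1/2}$. We determine their distribution for the standard quantization of hyperbolic torus automorphisms, along the dimensions of minimal quantum period. For every fixed smooth positive damping with weak enough variation, the rescaled rates are asymptotically Gaussian. Up to a quartic correction, their variance is that of the classical damping rate averaged over twice the Ehrenfest time. The number of rates deviating by a small $\delta$ lies between $N^{1-C\delta^2}$ and $N^{1-c\delta^2}$. The width $(\ln N)^{-1/2}$ is also attained by arbitrarily strong dampings. No random perturbation is used.

---

Each mode of a cavity with absorbing or partially reflecting walls has its own decay rate. If the rays are chaotic, almost all of them suffer the same loss in the long run, and most high-frequency modes inherit this loss. The fluctuations about this common value are less well understood. A convenient model is the damped quantum map [1], an $N\times N$ matrix $M_N=\hat a\,U$. Here $U$ quantizes a chaotic map $\kappa$ of the torus, and $\hat a$ quantizes a damping factor $a$. The eigenvalues $\lambda_j$ define the decay rates $\gamma_j=-2\ln|\lambda_j|$.

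Following Sjöstrand's work on damped waves [2], Nonnenmacher and Schenck [3] showed that the $\gamma_j$ cluster near $\gamma_{typ}=-2\int\ln|a|$, and announced a width at most of order $(\ln N)^{-1/2}$. They found a Gaussian of this width in a solvable model, where the Fourier transform is replaced by the Walsh transform. For Anosov maps, Schenck [4] proved the width bound with any exponent below $1/2$. He also bounded by a power of $N$ the number of rates at a fixed distance below $\gamma_{typ}$, and asked whether a lower bound exists. Anantharaman [5] and Gong [6] obtained large and moderate deviation upper bounds on Anosov manifolds. In the other direction, [5] shows that certain twisted Laplacians on arithmetic surfaces have infinitely many atypical eigenvalues.

Upper bounds of this kind leave open whether the width is ever as large as $(\ln N)^{-1/2}$ for a usual quantization. The obstacle is that $M_N$ is not normal: semiclassical analysis computes singular values, and these bound the spread of the eigenvalues only from above. In this note we overcome this obstacle for cat maps of minimal period, and obtain the limit law itself.

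---

Let $\kappa$ be given by a hyperbolic matrix in $SL(2,\mathbb Z)$, with transpose $B$ and Lyapunov exponent $\chi>0$. The Weyl operators $T(m)$, $m\in\mathbb Z^2$, quantize $e^{2\pi i m\cdot x}$ on $\mathbb C^N$. For suitable Bloch phases [7],

$$T(m)T(v)=e^{i\pi\omega(m,v)/N}T(m+v),\quad T(m)^\dagger=T(-m),\quad U^{-1}T(m)U=T(Bm),\tag{1}$$

where $\omega$ is the symplectic form. We write $m\equiv0$ for $m\in N\mathbb Z^2$. The operator $T(m)$ is scalar if $m\equiv0$ and traceless otherwise. One $T(v)$ per class modulo $N$ gives an orthonormal basis of the matrices for the normalized trace $\operatorname{tr}=N^{-1}\operatorname{Tr}$.

Throughout, $N\to\infty$ along dimensions admitting an integer $P\ge1$ such that

$$U^P\text{ is scalar},\qquad e^{\chi P/2}\le C_0N,\tag{2}$$

with $C_0$ fixed. Then $N^2$ divides $\det(B^P-I)\ne0$, so $P=2\chi^{-1}\ln N+O(1)$, which is twice the Ehrenfest time. Every $\kappa$ has such a sequence [8]. For the matrix $\left(\begin{smallmatrix}2&1\\3&2\end{smallmatrix}\right)$, one may take $N=\sinh(k\chi)/\sinh\chi=4,15,56,209,\dots$ and $P=2k$.

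The damping is a fixed smooth function with $0<a\le1$. The matrix $\hat a$ is its Weyl quantization, or any matrix within $O(1/N)$ of it in norm. Write $\ln a=-\gamma_{typ}/2+b$, denote by $b_m$ the Fourier coefficients of $b$, and set

$$\varepsilon=\sum_{m\ne0}|b_m|(2+|m|)^2,\qquad \sigma^2=4\sum_{j\in\mathbb Z}\int b\,(b\circ\kappa^j).\tag{3}$$

The number $\sigma^2$ is the variance in the classical central limit theorem for $-2\ln a$. We assume $\sigma>0$. This holds for every nonconstant $a$ depending only on position, since then $\sigma^2=4\int b^2$.

**Theorem 1.** *There is $\varepsilon_0>0$, depending only on $\kappa$ and $C_0$, such that the following holds if $\varepsilon\le\varepsilon_0$. Let $w_N^2=N^{-1}\sum_j(\gamma_j-\gamma_{typ})^2$. For every real $x$,*

$$\frac1N\,\#\{j:\gamma_j\le\gamma_{typ}+x\,w_N\}\longrightarrow\int_{-\infty}^x\frac{e^{-u^2/2}}{\sqrt{2\pi}}\,du .$$

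*Moreover, with $C$ depending only on $\kappa$ and $C_0$,*

$$\sigma^2-o(1)\le P\,w_N^2\le\sigma^2+C\varepsilon^4+o(1).$$

Thus $w_N$ has exact order $(\ln N)^{-1/2}$. The regime is not perturbative in $N$, since the damping accumulated over a period has fluctuations of size $\sigma\sqrt P\to\infty$. The next result answers Schenck's question for these maps.

**Theorem 2.** *Under the same assumptions, there are $\delta_0,c,C>0$ such that, for each sign, each $0<\delta\le\delta_0$ and all large $N$,*

$$N^{1-C\delta^2}\le\#\{j:\pm(\gamma_j-\gamma_{typ})\ge\delta\}\le N^{1-c\delta^2}.$$

To reach strong dampings, we quantize $a^t$ by $\exp(t\,\widehat{\ln a})$. When $a$ depends only on position, this is the usual diagonal matrix.

**Theorem 3.** *Let $\varepsilon$ be arbitrary and $t_0>0$. There are $t_1>t_0$ and $c>0$ such that, for all large $N$, the following holds for a set of $t\in[t_0,t_1]$ of Lebesgue measure at least $c$. At least $cN$ decay rates of $\exp(t\,\widehat{\ln a})\,U$ lie at distance at least $c(\ln N)^{-1/2}$ from $t\gamma_{typ}$.*

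The idea is to view the times $j\in\mathbb Z/P$ as the sites of a ring. The damping operators at two times nearly commute unless these times are almost opposite on the ring. Hence $M_N^P$ is a product of two nearly positive matrices, and its eigenvalues can be compared with those of a Hermitian matrix. That matrix behaves like the transfer matrix of a spin chain, and we cut it into nearly independent blocks.

---

We first make this locality precise. Up to the end of the proof of Theorem 1, the constants $C,c$ depend only on $\kappa$ and $C_0$, and $\varepsilon_0$ is decreased finitely many times. We write $\|O\|$ for the operator norm and $\|O\|_r=(\operatorname{tr}|O|^r)^{1/r}$.

For $j\in\mathbb Z/P$, let $|j|$ be its distance to $0$ on the ring, and let $\alpha(j)=P/2-|j|$. Define

$$d_j(v)=\operatorname{dist}(B^{-j}v/N,\mathbb Z^2),\qquad\rho(v)=\sum_{j\in\mathbb Z/P}d_j(v).$$

These functions are even and subadditive on $\mathbb Z^2/N\mathbb Z^2$, and $\rho(Bv)=\rho(v)$. From $\|B^j\|\le Ce^{\chi|j|}$ and (2),

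$$d_i(B^jm)\le C|m|\,e^{-\chi\alpha(i-j)}.\tag{4}$$

Since also $d_i\le1$, we get $\rho(m)\le C\ln(2+|m|)$. Fix $\nu_*>0$ such that $e^{\nu_*\rho(m)}\le2+|m|$ for all $m$. Conversely,

$$v\not\equiv0\ \Longrightarrow\ \max_i d_i(v)\ge c_*:=(1+\|B\|)^{-1}.\tag{5}$$

Otherwise the shortest representatives of the points $B^{-i}v/N$ would form a nonzero periodic orbit of $B^{-1}$ in $\mathbb R^2$. Finally, (1) gives

$$[T(B^jm),T(v)]=z\,T(B^jm+v),\qquad|z|\le2\pi|m|\,d_j(v).\tag{6}$$

For $0\le\nu\le\nu_*$ introduce the norms

$$|O|_\nu=\sum_{v\bmod N}\big|\operatorname{tr}(T(v)^\dagger O)\big|\,e^{\nu\rho(v)},\qquad|O|_*=|O|_{\nu_*}.$$

They are submultiplicative and dominate $\|O\|$. Set $\hat b=\sum_{m\not\equiv0}b_mT(m)$ and $\hat b(j)=U^{-j}\hat bU^j$. These matrices are Hermitian and traceless, and $|\hat b(j)|_*\le\varepsilon$. By (4) and (6),

$$\big|[\hat b(i),\hat b(j)]\big|_*\le C\varepsilon^2e^{-\chi\alpha(i-j)}.\tag{7}$$

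Call $Z=\sum_{j\in\mathbb Z/P}t_j\hat b(j)$ *admissible* if all $t_j\in[-1,1]$. In each term we also allow $b$ to be replaced by a translate $b(\cdot+\theta_j)$. Summing (6) over $j$ and $m$ gives

$$\big|[Z,T(v)]\big|_\nu\le2\pi\varepsilon\,\rho(v)\,e^{\nu\rho(v)}.\tag{8}$$

We iterate this bound as is customary for quantum spin systems [9]. Lowering $\nu$ by $\tau/n$ at each step, and using $\rho e^{-\tau\rho/n}\le n/(e\tau)$, we obtain

$$|\operatorname{ad}_Z^nO|_{\nu-\tau}\le n!\,(2\pi\varepsilon/\tau)^n\,|O|_\nu,\qquad0<\tau\le\nu.\tag{9}$$

Take $\tau=\nu_*/22$ and $\varepsilon_0\le\tau/4\pi$. Then $\|g^{-1}Og\|\le C|O|_*$ whenever $g$ is a product of at most 22 exponentials of admissible matrices. A product of at most 20 of them will be called a *word*.

**Lemma 1.** *Let $Z,Z'$ be admissible, $g$ a word and $V$ any matrix. Then*

$$e^Ze^{Z'}g=e^{Z+Z'}g\,G,\qquad e^{Z+V}g=e^Zg\,\tilde G,$$

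*with $\|G^{\pm1}-1\|\le e^{C|[Z,Z']|_*}-1$ and $\|\tilde G^{\pm1}-1\|\le e^{C|V|_*}-1$.*

*Proof.* Multiply $Z,Z',V$ by $s\in[0,1]$, and let $G(s),\tilde G(s)$ be the resulting factors. With $g_u=e^{uZ}e^{sZ'}g$, differentiation gives

$$\dot G=G\int_0^sg_u^{-1}[Z,Z']\,g_u\,du,\qquad\dot{\tilde G}=(e^{sZ}g)^{-1}V(e^{sZ}g)\,\tilde G.$$

The coefficients have norms at most $C|[Z,Z']|_*$ and $C|V|_*$. Gronwall's inequality concludes. ∎

In particular, exchanging two adjacent factors of a word costs a right factor $1+O(|[Z,Z']|_*)$, as long as this commutator norm is bounded.

Suppose next that $D=e^Ze^{Z'}$ and $\tilde D=e^{Z+V}e^{Z'+V'}$ have admissible exponents. Lemma 1 gives $\tilde D=DG$ with $\ln\|G^{\pm1}\|\le C(|V|_*+|V'|_*)$. Since the logarithm is operator monotone,

$$\|\ln\tilde D\tilde D^\dagger-\ln DD^\dagger\|\le C(|V|_*+|V'|_*).\tag{10}$$

The same bound holds for $\ln D^\dagger D$.

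---

We now estimate the sums $S_I=\sum_{j\in I}\hat b(j)$, for $I\subset\mathbb Z/P$. The sum over the whole ring is denoted by $S$.

**Lemma 2.** *For all $v$ and $|t|\le1$,*

$$|\operatorname{tr}(S_IT(v))|\le C\varepsilon,\qquad\|S_I\|_2^2\le C\varepsilon^2|I|,\tag{11}$$

$$\ln\operatorname{tr}e^{tS_I}=\tfrac12t^2\|S_I\|_2^2+O(|t|^3|I|).\tag{12}$$

*Furthermore $\|S\|_2^2/P\to\sigma^2/4$.*

*Proof.* Write $Z=S_I$ and let $v\not\equiv0$. By (5), there is $u=B^ie$, with $e$ a standard basis vector, such that

$$T(u)T(v)T(u)^{-1}=\zeta\,T(v),\qquad|\zeta-1|\ge c.$$

Since $\rho(u)\le C$, (8) gives $T(u)^{-1}ZT(u)=Z+V$ with $|V|_*\le C\varepsilon$. Cyclicity of the trace yields

$$\operatorname{tr}(VT(v))=(\zeta-1)\operatorname{tr}(ZT(v)).$$

This proves the first bound in (11), the case $v\equiv0$ being trivial. The second follows because $|Z|_0\le\varepsilon|I|$.

Consider the state $\mu_t(O)=\operatorname{tr}(Oe^{tZ})/\operatorname{tr}e^{tZ}$. By (9) and the equation for $\tilde G$, we have $e^{t(Z+V)}=e^{tZ}(1+tV+O(t^2))$. Conjugating by $T(u)$ under the trace gives

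$$(\zeta-1)\,\mu_t(T(v))=t\,\mu_t(VT(v))+O(t^2).$$

First, this shows $\mu_t(T(v))=O(t)$, uniformly in $v\not\equiv0$. Expanding $VT(v)$ in Weyl operators, we deduce $\mu_t(VT(v))=\operatorname{tr}(VT(v))+O(t)$. Substituting back gives $\mu_t(T(v))=t\operatorname{tr}(ZT(v))+O(t^2)$. Therefore $\mu_t(Z)=t\|Z\|_2^2+O(t^2|I|)$, and integration in $t$ proves (12).

For the last claim, periodicity gives

$$\frac{\|S\|_2^2}P=\sum_{m,m'\not\equiv0}b_mb_{m'}\sum_{j\in\mathbb Z/P}\operatorname{tr}\big(T(m)T(B^jm')\big).$$

A term is nonzero only if $m+B^jm'\equiv0$. In that case choose $i$ with $d_i(m)=d_i(B^jm')\ge c_*$. Applying (4) to both gives $|j|\le C\ln[(2+|m|)(2+|m'|)]$. For fixed $m,m'$ and large $N$, the congruence is then an equality. Dominated convergence gives the limit $\sigma^2/4$. ∎

Put $k=\lfloor P/2\rfloor$ and split the ring into halves, with $H=S_{[1,k]}$ and $K=S_{[k+1,P]}$. Our Hermitian comparison matrix is

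$$h=\ln DD^\dagger,\qquad D=e^{H/2}e^{K/2}.$$

For $I\subset[1,k]$ we similarly put $D_I=e^{S_I/2}e^{S_{I+k}/2}$ and $h_I=\ln D_ID_I^\dagger$. The matrices $h$ and $h_I$ are traceless. The majorizations recalled in [10], the Cauchy–Schwarz inequality and Lemma 2 give, for $|\beta|\le1/2$,

$$\operatorname{tr}e^{\beta S}\le\operatorname{tr}e^{\beta h}\le e^{C\beta^2P},\qquad\operatorname{tr}e^{\beta h_I}\le e^{C\beta^2|I|}.\tag{13}$$

In particular, all moments of $h/\sqrt P$ and $h_I/\sqrt{|I|}$ are bounded.

---

The next lemma removes the difficulty of non-normality. Set $y_j=\frac P2(\gamma_{typ}-\gamma_j)$.

**Lemma 3.** *For large $N$, all real $x$ and all $0<|\beta|<1$,*

$$\Big|\frac1N\sum_j\max(x,y_j)-\operatorname{tr}\max(x,h)\Big|\le1,\tag{14}$$

$$\frac12\operatorname{tr}e^{\beta h}\le\frac1N\sum_je^{\beta y_j}\le3\operatorname{tr}e^{\beta h}.\tag{15}$$

*Proof.* The Weyl calculus gives $e^{\gamma_{typ}/2}\hat a=e^{\hat b}+O(1/N)$. Denote by $A_j$ the conjugate $U^{-j}e^{\gamma_{typ}/2}\hat a\,U^j$. Up to a phase, $(e^{\gamma_{typ}/2}M_N)^P$ equals $A_P\cdots A_1$. The eigenvalues $\Lambda_j$ of this product thus satisfy $\ln|\Lambda_j|=y_j$.

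We use Trotter's estimate, valid for any matrices $X_j$:

$$\Big\|\prod_je^{X_j}-e^{\sum_jX_j}\Big\|\le\frac12\sum_{i<j}\|[X_i,X_j]\|\;e^{\sum_j\|X_j\|}.\tag{16}$$

Cut $[1,k]$ into two nearly equal intervals, with sums $H'$ and $H''$. Inside each of them $\alpha(i-j)\ge P/4$. By (7), (16) and (2),

$$A_k\cdots A_1=e^{H''}e^{H'}+O\big(P^2e^{-\chi P/4+\varepsilon P}\big).$$

At most $k-d$ pairs in $[1,k]$ are at distance $d$. Hence (7) also gives

$$|[H'',H']|_*\le C\varepsilon^2\sum_{d<k}(k-d)e^{-\chi(k-d)}\le C\varepsilon^2.$$

Apply Lemma 1 with $g=e^{-H/2}$, and require $\varepsilon_0<\chi/8$ to absorb the previous error. The other half of the ring is treated in the same way. We obtain

$$A_k\cdots A_1=e^{H/2}G_1e^{H/2},\qquad A_P\cdots A_{k+1}=e^{K/2}G_2e^{K/2},$$

with $\|G_i^{\pm1}-1\|\le C\varepsilon^2+o(1)\le1/10$. The $\Lambda_j$ are therefore the eigenvalues of $\Gamma=G_1DG_2D^\dagger$.

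An eigenvector $u$ satisfies $\langle D^\dagger u,G_2D^\dagger u\rangle=\Lambda\langle u,G_1^{-1}u\rangle$. This classical numerical range argument [11] gives $|\arg\Lambda_j|\le2\arcsin(1/10)<\pi/3$.

Let $z>0$ and $R=(z+e^h)^{1/2}$. The matrix $E_0=z(G_1^{-1}-1)+D(G_2-1)D^\dagger$ satisfies

$$|\langle u,E_0u'\rangle|\le\tfrac1{10}\big(z\|u\|\|u'\|+\|D^\dagger u\|\|D^\dagger u'\|\big)\le\tfrac1{10}\|Ru\|\|Ru'\|.$$

Consequently

$$z+\Gamma=G_1R(1+E)R,\qquad\|E\|\le1/10.\tag{17}$$

Take determinants in (17), with $z=e^x$. For $\operatorname{Re}\Lambda\ge0$, the ratio $|z+\Lambda|/\max(z,|\Lambda|)$ lies in $[1,2]$. The left side of (14) is therefore at most $\ln2+2\ln(10/9)<1$.

Next, invert (17) and use Hölder's inequality for traces:

$$\big|\operatorname{tr}(z+\Gamma)^{-1}-\operatorname{tr}R^{-2}\big|\le\tfrac14\operatorname{tr}R^{-2}.$$

For $0<\beta<1$, integrate against $z^{-\beta}dz$, using $\int_0^\infty z^{-\beta}(z+\Lambda)^{-1}dz=\pi\Lambda^{-\beta}/\sin\pi\beta$. This gives

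$$\Big|\frac1N\sum_j\Lambda_j^{-\beta}-\operatorname{tr}e^{-\beta h}\Big|\le\frac14\operatorname{tr}e^{-\beta h}.$$

Since $\operatorname{Re}\Lambda_j^{-\beta}\ge\frac12|\Lambda_j|^{-\beta}$, we get (15) for negative exponents. For positive exponents, note that $\Gamma^{-1}$ is similar to $G_1^{-1}(D^\dagger)^{-1}G_2^{-1}D^{-1}$. This has the same form as $\Gamma$, with $h$ replaced by $-h$. ∎

---

We turn to the spectrum of $h$. Set $\phi_I(\xi)=\operatorname{tr}e^{i\xi h_I}$ and $\ell=\lceil14\chi^{-1}\ln P\rceil$.

**Lemma 4.** *If $I,J\subset[1,k-\ell]$ are at distance at least $\ell$, then $\phi_{I\cup J}(\xi)=\phi_I(\xi)\phi_J(\xi)+O(P^{-2})$ uniformly for $|\xi|\le1$.*

*Proof.* Let $\tilde I=I\cup(I+k)$ and $\tilde J=J\cup(J+k)$. For $i\in\tilde I$ and $j\in\tilde J$ we have $|i-j|\ge\ell$ and $\alpha(i-j)\ge\ell-1$. By (7), an exponent in $D_I$ and one in $D_J$ have a commutator of $|\cdot|_*$-norm at most $C\Delta$, where $\Delta=P^{-12}$.

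Put $X=D_I^\dagger D_I$ and $Y=D_JD_J^\dagger$. We first show that

$$\phi_{I\cup J}(\xi)=\operatorname{tr}(X^{i\xi}Y^{i\xi})+O(P\Delta).\tag{18}$$

Lemma 1 gives $D_{I\cup J}=D_ID_J(1+O(\Delta))$. So $h_{I\cup J}$ is within $C\Delta$ of $\ln(D_IYD_I^\dagger)$. By polar decomposition, the latter is unitarily equivalent to $r_1$, where

$$r_s=\ln(X^{s/2}YX^{s/2}),\qquad0\le s\le1.$$

Write $Y^{-1}XY=X(1+E)$. Both $1+E$ and $X^{-1}(1+E)X$ are words which reduce to the identity after boundedly many exchanges of $I$-factors with $J$-factors. Hence $E$ and $X^{-1}EX$ are $O(\Delta)$. By the three-lines theorem, so is $E_s=X^{-s/2}EX^{s/2}$. With $L=\ln X$ and principal logarithms,

$$e^{-r_s}Le^{r_s}-L=\ln\big(X(1+E_s)\big)-\ln X=\int_0^\infty\Big[1-\Big(1+\frac X{u+X}E_s\Big)^{-1}\Big](u+X)^{-1}du.$$

Since $\|L\|\le P$, the integrand has norm at most $2\|E_s\|e^P(u+e^P)^{-1}(u+e^{-P})^{-1}$. The integral is thus $O(P\Delta)$. Combining this with its adjoint gives $\sinh(x)L=O(P\Delta)$, where $x=\operatorname{ad}r_s$.

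On the other hand, differentiating $e^{r_s}$ in an eigenbasis of $r_s$ gives $\dot r_s=\frac x2\coth(\frac x2)\,L$. The functions

$$\frac{\frac x2\coth\frac x2-1}{\sinh x},\qquad\frac x{\sinh x}$$

are Schwartz. For such a function $\psi$, the map $\psi(\operatorname{ad}r)$ is an integrable superposition of conjugations by $e^{itr}$. It is therefore bounded for the operator norm, uniformly in the Hermitian matrix $r$. The first function gives $\dot r_s=L+O(P\Delta)$. The second, at $s=0$, gives $[\ln Y,L]=O(P\Delta)$. Thus $r_1=\ln X+\ln Y+O(P\Delta)$ with nearly commuting terms, and (18) follows.

It remains to factorize the trace. In each $\hat b(j)$, $j\in\tilde I$, replace $b$ by $b(\cdot+\theta_j)$. Then $X^{i\xi}$ becomes a function $F(\theta)$ on $(\mathbb T^2)^{\tilde I}$. By (10),

$$\|F(\theta)-F(0)\|\le C\sum_j|\theta_j|.$$

Consider the continuous matrix functions whose Fourier coefficient at each $(m_j)$ is a multiple of $T(\sum_jB^jm_j)$. They form a closed unital $*$-algebra, which contains the translated $\hat b(j)$ and hence contains $F$. Take the Fejér mean of $F$ of order $P^6$ in each variable, and evaluate it at $\theta=0$. This approximates $X^{i\xi}$, within $CP\cdot(P^6)^{-1/2}=CP^{-2}$, by a combination of operators

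$$T(v),\qquad v=\sum_{j\in\tilde I}B^jm_j,\quad|m_j|\le CP^6.$$

Approximate $Y^{i\xi}$ in the same way by operators $T(v')$ built on $\tilde J$.

Suppose $v+v'\equiv0$, so that $d_i(v)=d_i(v')$ for every $i$. The point of the ring opposite to $i$ is at distance at least $\ell/2$ from one of $\tilde I,\tilde J$. By (4),

$$d_i(v)\le CP^6e^{-\chi\ell/2}\le C/P.$$

For large $N$, (5) forces $v\equiv v'\equiv0$. Therefore $\operatorname{tr}(T(v)T(v'))=\operatorname{tr}T(v)\operatorname{tr}T(v')$ in all cases, and the trace of the product of the two approximants factorizes exactly. Since $L$ and $h_I$ have the same spectrum, the lemma follows. ∎

We now use Bernstein's method of separated blocks. Let $n=\lceil P^{1/3}\rceil$. Place in $[1,k-\ell]$ intervals $I_1,\dots,I_n$ of length $\lfloor k/n\rfloor-\ell$, separated by gaps of length $\ell$. Only $O(n\ell)$ sites are left out, so (10) gives

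$$\|h-h_{I_1\cup\dots\cup I_n}\|\le Cn\ell=o(\sqrt P).$$

The matrices $h_{I_r}$ are conjugate under powers of $U$. Applying Lemma 4 repeatedly and then (13), we find for fixed $\xi$

$$\operatorname{tr}e^{i\xi h/\sqrt P}=\phi_{I_1}(\xi/\sqrt P)^n+o(1)=\Big(1-\frac{\xi^2\|h_{I_1}\|_2^2}{2P}+O(n^{-3/2})\Big)^n+o(1).$$

The numbers $n\|h_{I_1}\|_2^2/P$ are bounded. Along any subsequence on which they tend to some $s^2$, the spectral distribution of $h/\sqrt P$ tends to the centered Gaussian of variance $s^2$. By (13) its moments converge too.

To locate $s^2$, we prove

$$\|S\|_2^2\le\|h\|_2^2\le\|S\|_2^2+C\varepsilon^4P.\tag{19}$$

The lower bound is majorization [10]. For the upper bound, $\|h\|_2$ is the Riemannian distance from $e^{-H}$ to $e^K$ among positive matrices [12]. It is at most the length of the path $e^{Z_u}$, where $Z_u=uK-(1-u)H$ and $0\le u\le1$. With $x=\operatorname{ad}Z_u$, the squared speed of this path is

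$$\Big\|\frac{\sinh(x/2)}{x/2}S\Big\|_2^2=\|S\|_2^2+\sum_{r\ge1}\frac{2\operatorname{tr}(S\,x^{2r}S)}{(2r+2)!}.$$

By (11) and (9),

$$|\operatorname{tr}(S\,x^{2r}S)|\le C\varepsilon\,|x^{2r}S|_0\le C\varepsilon^2P\,(2r)!\,(C\varepsilon)^{2r}.$$

Summation proves (19). Lemma 2 then gives $\sigma^2\le4s^2\le\sigma^2+C\varepsilon^4$.

*Proof of Theorem 1.* Work along such a subsequence. Replace $x$ by $x\sqrt P$ in (14) and divide by $\sqrt P$. The convex functions

$$x\longmapsto\frac1N\sum_j\max(x,y_j/\sqrt P)$$

converge pointwise to the corresponding Gaussian expectation. Their right derivatives, which are the distribution functions of $y_j/\sqrt P$, therefore converge to the Gaussian one.

By (13) and (15) with $\beta=\pm P^{-1/2}$, the exponential moments of $y_j/\sqrt P$ are bounded. So the second moments converge as well, which means $Pw_N^2\to4s^2>0$. Every subsequence has a further subsequence of this kind, and both assertions follow. ∎

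*Proof of Theorem 2.* Constants may now depend on $a$. By Lemma 2, (13) and (15), there are $\beta_0,c_1>0$ such that, for large $N$ and $|\beta|\le2\beta_0$,

$$\tfrac12e^{c_1\beta^2P}\le\frac1N\sum_je^{\beta y_j}\le3e^{C\beta^2P}.$$

Markov's inequality, with $|\beta|$ a small multiple of $\delta$, gives the upper bound.

For the lower bound, fix $0<|\beta|\le\beta_0$ and use the last display at $\beta$ and $2\beta$. By the Paley–Zygmund inequality, a fraction at least $ce^{-C\beta^2P}$ of the indices satisfy $e^{\beta y_j}\ge\frac14e^{c_1\beta^2P}$. For large $N$, these indices have $\operatorname{sgn}(\beta)(\gamma_{typ}-\gamma_j)\ge c_1|\beta|$. Take $|\beta|=\delta/c_1$ and recall that $P\sim2\chi^{-1}\ln N$. ∎

---

For strong damping, the matrices $G_i$ need not be close to the identity. We use analyticity in the strength $t$ instead. This step is inspired by the interpolation proof of the multivariate Golden–Thompson inequality [13]. A slit half-plane allows us to involve only real strengths.

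*Proof of Theorem 3.* We have $\widehat{\ln a}=-\gamma_{typ}/2+\hat b$ up to a scalar $O(N^{-2})$. It suffices to study the eigenvalues $\lambda_j(t)$ of $e^{t\hat b}U$. For complex $t$, set

$$W(t)=\frac1N\sum_j\big|\ln|\lambda_j(t)|\big|=\frac1{\pi N}\int_0^{2\pi}\ln\big|\det(e^{iu}-e^{t\hat b}U)\big|\,du.$$

The equality uses Jensen's formula and $\operatorname{tr}\hat b=0$. Thus $W$ is continuous and subharmonic, and $0\le W(t)\le\varepsilon|\operatorname{Re}t|$. Since $(e^{t\hat b}U)^P=U^P(1+tS+O(t^2))$ at fixed $N$, we have $W(t)/t\to\|S\|_1/P$ as $t\downarrow0$.

The function $f(\zeta)=W(t_0\zeta/\sqrt{1+\zeta^2})$ is subharmonic for $\operatorname{Re}\zeta>0$. It is bounded apart from singularities $O(|\zeta\mp i|^{-1/2})$. Hence it is at most the Poisson integral of its boundary values. To see this, subtract a small multiple of $\sum_\pm\operatorname{Re}(\zeta\mp i)^{-3/4}$ and apply the maximum principle.

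The boundary value at $\zeta=iy$ vanishes for $|y|<1$, and equals $W(t_0|y|/\sqrt{y^2-1})$ for $|y|>1$. Divide the Poisson inequality by $\zeta$, let $\zeta\downarrow0$, and substitute $|y|=1/\cos\varphi$. The result is

$$\frac{\|S\|_1}P\le\frac2\pi\int_0^{\pi/2}\frac{W(t_\varphi)}{t_\varphi}\,d\varphi,\qquad t_\varphi=\frac{t_0}{\sin\varphi}.\tag{20}$$

Lemma 2, applied to a small multiple of $b$, gives $\|S\|_2\ge c\sqrt P$ and $\|S\|_4\le C\sqrt P$. By Hölder's inequality, $\|S\|_1\ge\|S\|_2^3/\|S\|_4^2\ge c\sqrt P$. The left side of (20) is thus at least $cP^{-1/2}$.

We also need an upper bound for $t\ge t_0$:

$$W(t)\le W_2(t):=\Big(\frac1N\sum_j\ln^2|\lambda_j(t)|\Big)^{1/2}\le Ct\sqrt{\frac{1+t}P}.\tag{21}$$

Let $n=\lfloor\eta P/(1+t)\rfloor$, where $\eta\le1/4$ is fixed with $2\eta\varepsilon<\chi/4$. If $n=0$, then (21) follows from $W_2(t)\le\varepsilon t$. Otherwise, (7), which needs no smallness, and (16) give

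$$(e^{t\hat b}U)^n=U^ne^{tS_{[1,n]}}(1+E),\qquad\|E\|\le1/2,$$

for large $N$, uniformly in $t$. Weyl's majorization [10] yields $nW_2(t)\le t\|S_{[1,n]}\|_2+\ln2\le Ct\sqrt n$. This proves (21).

By (21), the integrand in (20) is at most $CP^{-1/2}(1+t_0/\sin\varphi)^{1/2}$, which is integrable. We may therefore discard fixed neighborhoods of $0$ and $\pi/2$ while keeping half of the lower bound. On the remaining interval, the integrand is at most $CP^{-1/2}$ and $\varphi\mapsto t_\varphi$ is bi-Lipschitz. Hence $W(t)\ge cP^{-1/2}$ on a subset of measure at least $c$ of a fixed interval $[t_0,t_1]$. For these $t$ we also have $W_2(t)\le CP^{-1/2}$. The Paley–Zygmund inequality completes the proof. ∎

---

In conclusion, the logarithmic width of Ref. [3] is a real feature of Weyl-quantized Anosov maps with a fixed smooth damping, and the general upper bound cannot be improved. The Gaussian shape, previously derived from the tensor structure of the Walsh model, also holds here. In addition, the quantum range of decay rates does not shrink to a point.

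The results concern positive dampings and the sparse dimensions (2). For strong damping we obtain only the width, on a set of strengths that may depend on $N$. A limit law for general $N$, for nonlinear maps or for cavities is not proved here.

---

[1] J. P. Keating, M. Novaes and H. Schomerus, Phys. Rev. A **77**, 013834 (2008).

[2] J. Sjöstrand, Publ. Res. Inst. Math. Sci. **36**, 573 (2000).

[3] S. Nonnenmacher and E. Schenck, *Resonance distribution in open quantum chaotic systems*, arXiv:0803.1075.

[4] E. Schenck, *Weyl laws for partially open quantum maps*, arXiv:0811.3134, Theorems 1.3 and 1.4.

[5] N. Anantharaman, *Spectral deviations for the damped wave equation*, arXiv:0904.1736.

[6] Y. Gong, *The spectral concentration for damped waves on compact Anosov manifolds*, arXiv:2411.02929.

[7] J. H. Hannay and M. V. Berry, Physica D **1**, 267 (1980); A. Bouzouina and S. De Bièvre, Commun. Math. Phys. **178**, 83 (1996).

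[8] F. Bonechi and S. De Bièvre, Commun. Math. Phys. **211**, 659 (2000); F. Faure, S. Nonnenmacher and S. De Bièvre, Commun. Math. Phys. **239**, 449 (2003), Sec. 8.

[9] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2* (Springer, 1997), Sec. 6.2.

[10] For Hermitian $X,Y$, the spectrum of $\ln(e^{X/2}e^Ye^{X/2})$ majorizes that of $X+Y$ (Golden–Thompson). It is majorized by the sum of the decreasingly ordered spectra of $X$ and $Y$ (Horn). For an invertible matrix, the logarithms of the singular values majorize those of the moduli of the eigenvalues (Weyl). Majorization increases the sum of any convex function. See R. Bhatia, *Matrix Analysis* (Springer, 1997), Chaps. II, III and IX.

[11] H. Wielandt, J. Res. Nat. Bur. Standards B **77**, 61 (1973).

[12] For the length element $\|X^{-1/2}\,dX\,X^{-1/2}\|_2$ on positive matrices, the distance from $X$ to $Y$ is $\|\ln(X^{-1/2}YX^{-1/2})\|_2$. See R. Bhatia, *Positive Definite Matrices* (Princeton, 2007), Sec. 6.1.

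[13] D. Sutter, M. Berta and M. Tomamichel, Commun. Math. Phys. **352**, 37 (2017).
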